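# Resetting prevents shocks in the Burgers particle system: a short pathwise proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer and Novikov proved that frequent resetting prevents shocks, with high probability, in a system of $N\ge2$ stochastic flows approximating the viscous Burgers equation. We give a short, self-contained proof that uses neither stochastic calculus nor a limiting equation. A deterministic energy inequality shows that the slope cannot become large unless the Brownian increments are atypical on a long block of consecutive steps. The proof also weakens the hypothesis on the data from $H^s$, $s>13/2$, to $C^{1,\alpha}$, and gives an exponentially small failure probability.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$. Let $W^1,\dots,W^N$ be independent standard Brownian motions adapted to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Given $u_0:\mathbb T\to\mathbb R$ and a resetting time $\delta>0$, the *reset particle system* is defined, successively on the intervals $k\delta\le t\le (k+1)\delta$, by

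$$
X^i_{k,t}(x)=x+\int_{k\delta}^t u_r\big(X^i_{k,r}(x)\big)\,dr+W^i_t-W^i_{k\delta},
\qquad
u_t=\frac1N\sum_{i=1}^N u_{k\delta}\circ (X^i_{k,t})^{-1}. \tag{1}
$$

This is a Monte Carlo version of the Constantin–Iyer representation [1] of the viscous Burgers equation. As in [4], the viscosity is normalized to $1/2$. The main theorem of [4] is the following.

**Theorem A** (Iyer–Novikov [4, Theorem 2.3]). *Let $N\ge2$, $T>0$, $\varepsilon>0$, $s>13/2$ and $u_0\in H^s(\mathbb T)$. There is $\delta_T=\delta_T(T,\varepsilon,s,\|u_0\|_{H^s})>0$, independent of $N$, with the following property. For every $\delta<\delta_T$ there is a spatially independent stopping time $\tau$ such that $P(\tau>T)>1-\varepsilon$ and (1) has a unique adapted solution $u\in C([0,\tau];C^6(\mathbb T))$.*

### Previous work

The only proof I know of is the original one. It derives stochastic PDEs for $u$ and its summands and shows that $u$ converges, as $\delta\to0$, to the solution of a dissipative SPDE. It bounds that solution in high Sobolev norms by energy estimates and a Fourier bootstrap. These bounds are then transferred to $u$ on successive local existence intervals. The comparison is made in $H^2$ and costs four further derivatives, which accounts for the condition $s>13/2$. The resulting bound on the failure probability is $O(\delta^{1/2})$.

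Iyer and Mattingly [3] observed, for the analogous Navier–Stokes system, that dissipation comes from averaging different copies of the flow. Novikov and Shikh Khalil [5] used the loss of $L^2$ norm of the vorticity at each reset in their proof of energy decay for the two-dimensional system, with adaptively chosen resetting times. We use the same source of dissipation. Our new ingredient is a pathwise lower bound for this loss in terms of the maximal slope (Lemma 3).

### The result

Primes and $\partial$ denote spatial derivatives, and $\|\cdot\|_p$ is the $L^p(\mathbb T)$ norm. Fix $0<\alpha<1$ and write

$$[g]=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^\alpha},\qquad |g|_\alpha=\|g\|_\infty+[g].$$

Define the absolute constant $\mu=\frac14P(2\le\sqrt2\,|Z|\le3)>0$, where $Z$ is a standard normal variable.

**Theorem 1.** *Let $N\ge2$, $T>0$, $B\ge1$, and let $m\ge1$ be an integer. Suppose $u_0\in C^{m,\alpha}(\mathbb T)$ and that $\|u_0\|_\infty$, $\|u_0'\|_\infty$ and $[u_0']$ are at most $B$. Put $K=4096B^2/\mu$, and let $\delta>0$ satisfy*

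$$10K\delta\le1,\qquad e^{6KT}(4\sqrt\delta)^\alpha\le1. \tag{2}$$

*Then there is a bounded, spatially independent stopping time $\tau$ such that (1) has a unique adapted solution $u\in C([0,\tau];C^m(\mathbb T))$. It satisfies $\|u_t'\|_\infty\le2K$ on $[0,\tau]$, and*

$$P(\tau\le T)\le\Big(\frac T\delta\Big)^2\exp\Big(-\frac{\mu^2}{10K\delta}\Big). \tag{3}$$

**Theorem 1 implies Theorem A.** Take $m=6$ and $\alpha=\frac12\min(1,s-\frac{13}2)$. By Sobolev embedding, $u_0\in C^{6,\alpha}$ and we may take $B=\max(1,C_s\|u_0\|_{H^s})$. For all $\delta$ below a threshold depending only on $T,\varepsilon,\alpha,B$, condition (2) holds and the right side of (3) is less than $\varepsilon$. ∎

### Outline

The total variation of $u$ never increases. So, while the maximal slope is between $K/2$ and $K$, the energy $\|u'\|_2^2$ is at most $BK$, and transport increases it at rate $O(BK^2)$. Meanwhile averaging removes energy at a rate of order at least $K^3/B$, provided the Brownian increments are typical. The slope needs a time of order $1/K$ to climb from $K/2$ to $K$. If $K\gg B^2$, the energy would become negative before the climb is complete.

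Apart from calculus and basic ODE theory, the proof of Theorem 1 uses only **Hoeffding's inequality** [2]: if $\bar\xi$ is the average of $n$ independent $[0,1]$-valued random variables, then $P(\bar\xi\le E\bar\xi-\lambda)\le e^{-2n\lambda^2}$ for all $\lambda>0$.

## 2. Solving one step

Sections 2 and 3 are deterministic. Let $K,\delta>0$ satisfy $10K\delta\le1$, and put $q=e^{2K\delta}$. Then

$$q^3<2,\qquad q\le1+3K\delta.$$

Fix continuous paths $w^1,\dots,w^N$ on $[0,\delta]$ starting at $0$. One step of (1) with datum $f$ is

$$
X^i_t(x)=x+\int_0^tu_r(X^i_r(x))\,dr+w^i_t,\qquad A^i_t=(X^i_t)^{-1},\qquad u_t=\frac1N\sum_{i=1}^N f\circ A^i_t. \tag{4}
$$

The next lemma is a routine Picard iteration, comparable to the local theory in [4, §6]. We prove it to keep the paper self-contained.

**Lemma 2.** *Let $f\in C^{m,\alpha}(\mathbb T)$ with $\|f'\|_\infty\le K$. Then (4) has a unique solution $u\in C([0,\delta];C^1)$. It belongs to $C([0,\delta];C^m)$. Each $u_t$ lies in $C^{m,\alpha}$ and is a measurable function of $f$ and the paths up to time $t$. Moreover,*

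$$0<(A^i_t)'\le q,\qquad |A^i_t(x)-(x-w^i_t)|\le\delta\|f\|_\infty, \tag{5}$$

$$\|u_t\|_\infty\le\|f\|_\infty,\quad \|u_t'\|_1\le\|f'\|_1,\quad \|u_t'\|_\infty\le q\|f'\|_\infty,\quad [u_t']\le q^3[f']. \tag{6}$$

*Proof.* We use three elementary inequalities, in which $Y$ is $q$-Lipschitz and $\eta>0$:

$$[gh]\le\|g\|_\infty[h]+[g]\|h\|_\infty,\qquad [g\circ Y]\le q[g],\qquad \|g'\|_\infty\le\tfrac2\eta\|g\|_\infty+\eta^\alpha[g']. \tag{7}$$

*The iteration.* Given $v\in C([0,\delta];C^1)$ and one of the paths $w=w^i$, define the backward characteristics $Y=Y^i$, for $0\le r\le t\le\delta$, by

$$Y_{r,t}(x)=x-(w_t-w_r)-\int_r^tv_\rho(Y_{\rho,t}(x))\,d\rho. \tag{8}$$

This is a classical ODE for $r\mapsto Y_{r,t}(x)-w_r$. Hence $Y_{r,t}$ is a diffeomorphism of $\mathbb R$ commuting with integer translations, $Y_{0,t}$ is the inverse of the forward flow, and

$$Y_{r,t}'=\exp\Big(-\int_r^tv_\rho'\circ Y_{\rho,t}\,d\rho\Big). \tag{9}$$

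The solutions of (4) are exactly the fixed points of the map $(\Phi v)_t=\frac1N\sum_i f\circ Y^i_{0,t}$.

Let $\mathcal V$ be the set of $v\in C([0,\delta];C^1)$ with $\|v_t'\|_\infty\le2K$ and $[v_t']\le2[f']$ for all $t$. For $v\in\mathcal V$, (7) and (9) give $0<Y'_{r,t}\le q$ and $[Y'_{r,t}]\le2q^2\delta[f']$. By the chain rule,

$$\|(\Phi v)_t'\|_\infty\le q\|f'\|_\infty,\qquad [(\Phi v)_t']\le q^2(1+2K\delta)[f']\le q^3[f']. \tag{10}$$

Thus $\Phi(\mathcal V)\subset\mathcal V$. For $v\in\mathcal V$ and any $\tilde v\in C([0,\delta];C^1)$, Gronwall's inequality applied to (8) gives

$$\|(\Phi v)_t-(\Phi\tilde v)_t\|_\infty\le Kq\int_0^t\|v_r-\tilde v_r\|_\infty\,dr. \tag{11}$$

Since $Kq\delta<1$, the iterates $v^n=\Phi^n(0)$ converge uniformly. By the last inequality in (7), applied to differences of iterates, they converge in $C([0,\delta];C^1)$. The limit $u\in\mathcal V$ is a fixed point. Uniqueness, also on shorter time intervals, follows from (11) and Gronwall's inequality. Each $v^n_t$ is a measurable function of $f$ and the paths up to time $t$, and so is the limit $u_t$.

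*The bounds.* The first bound in (6) is clear from (4). The second holds because $\|(f\circ A^i_t)'\|_1=\|f'\|_1$ by a change of variables. The last two are (10). Then (5) follows from (8) and (9).

*Higher regularity.* By smooth dependence of ODE solutions on their data, $v^n\in C([0,\delta];C^m)$. Let $Y$ denote any of the characteristics associated with $v^n$. We show by induction on $j\le m$ that $|\partial^jv^n_t|_\alpha$ and $|\partial^jY_{r,t}|_\alpha$ are bounded uniformly in $n,r,t$. The case $j=1$ was proved above.

For $j\ge2$, differentiating (9) $j-1$ times gives

$$\partial^jY_{r,t}=-Y'_{r,t}\int_r^t\big((\partial^jv^n_\rho)\circ Y_{\rho,t}\big)\,(Y'_{\rho,t})^{j-1}\,d\rho+R.$$

Here $R$ is built by sums, products and time integrals from $(\partial^lv^n)\circ Y$ and $\partial^lY$ with $1\le l<j$. So $|R|_\alpha$ is uniformly bounded, by (7) and the induction hypothesis. Likewise, $\partial^j(f\circ Y)-(f'\circ Y)\,\partial^jY$ is uniformly bounded in $|\cdot|_\alpha$. Therefore

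$$|\partial^jv^{n+1}_t|_\alpha\le C+C\int_0^t|\partial^jv^n_r|_\alpha\,dr,$$

with $C$ independent of $n$. Since $v^0=0$, this yields $|\partial^jv_t^n|_\alpha\le Ce^{Ct}$ for all $n$. The formula for $\partial^jY$ then completes the induction.

Applying the last inequality in (7) to successive derivatives shows that $v^n\to u$ in $C([0,\delta];C^m)$. The Hölder bounds pass to the limit. ∎

## 3. Averaging dissipates steep profiles

Call a pair $i<j$ *separated* if $2\sqrt\delta\le|w^i_\delta-w^j_\delta|\le3\sqrt\delta$, and set

$$\xi=\frac{\#\{\text{separated pairs}\}}{N^2}\in[0,1]. \tag{12}$$

**Lemma 3.** *In the setting of Lemma 2, suppose that $2B\sqrt\delta\le1$ and*

$$\|f\|_\infty\le B,\qquad\|f'\|_1\le B,\qquad \frac K2\le\|f'\|_\infty\le K,\qquad [f']\,(4\sqrt\delta)^\alpha\le\frac K4.$$

*Then*

$$\|u_\delta'\|_2^2\le\|f'\|_2^2+\Big(3BK^2-\frac{K^3}{256B}\,\xi\Big)\delta. \tag{13}$$

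*Proof.* Drop the time subscript $\delta$ from $A^i_\delta$ and $w^i_\delta$, and put $g_i=f\circ A^i$ and $h=\sqrt\delta$. Since $u_\delta$ is the average of the $g_i$, expanding the squares gives

$$\|u_\delta'\|_2^2=\frac1N\sum_i\|g_i'\|_2^2-\frac1{N^2}\sum_{i<j}\|g_i'-g_j'\|_2^2.$$

By (5), a change of variables, and the bound $\|f'\|_2^2\le\|f'\|_1\|f'\|_\infty\le BK$,

$$\|g_i'\|_2^2\le q\|f'\|_2^2\le\|f'\|_2^2+3BK^2\delta.$$

It therefore suffices to prove that, for a separated pair, $d=g_i-g_j$ satisfies

$$\|d'\|_2^2\ge\frac{K^3\delta}{256B}. \tag{14}$$

By symmetry, assume $2h\le w^j-w^i\le3h$. Since $B\delta\le h/2$, (5) shows that $A^i(x)-A^j(x)\ge h$, and that both points lie in $x+I$, where

$$I=[-w^j-h/2,\;-w^i+h/2],\qquad|I|\le4h.$$

We record three facts about $d(x)=\int_{A^j(x)}^{A^i(x)}f'(y)\,dy$.

1. We have $|d(x)|\le\int_I|f'(x+y)|\,dy$. Integrating in $x$ gives $\|d\|_1\le4hB$.

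2. Choose $x$ so that $A^i(x)$ is a maximum point of $|f'|$. On $x+I$, the function $f'$ differs from $f'(A^i(x))$ by at most $[f'](4h)^\alpha\le K/4$. So it has constant sign and modulus at least $K/4$ there. Hence $\|d\|_\infty\ge hK/4$.

3. We have $d(x)\ge0$ when $A^i(x)$ is a maximum point of $f$, and $d(x)\le0$ when it is a minimum point. Hence $d$ has a zero.

By the third fact, $|d|^{3/2}$ goes from $0$ to its maximum and back within one period. The Cauchy–Schwarz inequality then gives the classical Gagliardo–Nirenberg bound

$$\|d\|_\infty^{3/2}\le\frac34\int_{\mathbb T}|d|^{1/2}|d'|\le\|d\|_1^{1/2}\|d'\|_2.$$

With the first two facts, we obtain

$$\|d'\|_2^2\ge\frac{\|d\|_\infty^3}{\|d\|_1}\ge\frac{(hK/4)^3}{4hB}=\frac{K^3\delta}{256B}.$$

This is (14). ∎

## 4. Proof of Theorem 1

**Construction.** Write $M_k=\|u_{k\delta}'\|_\infty$, and note that $M_0\le B\le K/4$. Apply Lemma 2 for $k=0,1,\dots$, with $f=u_{k\delta}$ and $w^i_t=W^i_{k\delta+t}-W^i_{k\delta}$, until reaching

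$$\kappa=\min\{k:\ M_k>K\ \text{ or }\ k\delta>T\}.$$

Set $\tau=\kappa\delta\le T+\delta$. By the measurability statement in Lemma 2, $\tau$ is a stopping time and $u_{t\wedge\tau}$ is adapted. The same lemma gives uniqueness, $u\in C([0,\tau];C^m)$, and $\|u_t'\|_\infty\le qK\le2K$. Iterating (6), we also have

$$\|u_{k\delta}\|_\infty\le B,\qquad\|u_{k\delta}'\|_1\le B,\qquad[u_{k\delta}']\le Be^{6Kk\delta}\qquad(0\le k\le\kappa). \tag{15}$$

It remains to prove (3). For every $k\ge0$, let $\xi_k$ be the quantity (12) computed from the increments $W^i_{(k+1)\delta}-W^i_{k\delta}$. The $\xi_k$ are independent. Each pair is separated with probability $4\mu$, so

$$E\xi_k=\frac{N-1}{2N}\cdot4\mu\ge\mu.$$

This is the only place where $N\ge2$ is used.

**A large slope forces an atypical block.** Fix a sample path with $\tau\le T$, so that $M_\kappa>K$. Let $a$ be the smallest index such that $M_k\ge K/2$ for all $a\le k\le\kappa$, and put $\ell=(\kappa-a)\delta$. Then $a\ge1$ and $M_{a-1}<K/2$. By (6),

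$$2<q^{\kappa-a+1}=e^{2K(\ell+\delta)},\qquad\text{so}\qquad K\ell>\frac{\log2}{2}-\frac1{10}>\frac15. \tag{16}$$

In particular $a<\kappa$.

Lemma 3 applies to $f=u_{k\delta}$ for each $a\le k<\kappa$. Indeed, $K/2\le M_k\le K$ and $4B^2\delta\le K\delta\le1$. The other hypotheses follow from (15), (2) and $B\le K/4$.

Let $\bar\xi$ be the average of $\xi_a,\dots,\xi_{\kappa-1}$. By (15) and (16), $\|u'_{a\delta}\|_2^2\le BK\le5BK^2\ell$. Summing (13) over $a\le k<\kappa$ therefore gives

$$0\le\|u_{\kappa\delta}'\|_2^2\le\Big(8BK^2-\frac{K^3}{256B}\,\bar\xi\Big)\ell.$$

Hence $\bar\xi\le2048B^2/K=\mu/2$.

**Atypical blocks are unlikely.** We have shown that, if $\tau\le T$, there are integers $1\le a<b\le T/\delta$ with

$$b-a\ge\frac1{5K\delta}\qquad\text{and}\qquad\frac1{b-a}\sum_{k=a}^{b-1}\xi_k\le\frac\mu2.$$

For each fixed pair $(a,b)$ satisfying the first condition, Hoeffding's inequality bounds the probability of the second by

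$$e^{-(b-a)\mu^2/2}\le e^{-\mu^2/(10K\delta)}.$$

There are at most $(T/\delta)^2$ pairs, so a union bound proves (3). ∎

## 5. Remarks

**Random data.** The exceptional event in the last step depends only on the Brownian increments and on $T,K,\delta$. The proof therefore applies unchanged to $\mathcal F_0$-measurable data satisfying the hypotheses almost surely with a deterministic $B$. This covers the bounded $H^s$-valued random data allowed in the footnote to [4, Theorem 2.3].

**Data in $C^1$.** Let $\omega$ be a continuous, increasing, concave function on $[0,\infty)$ with $\omega(0)=0$. Since $\omega(qr)\le q\,\omega(r)$, the inequalities (7), and with them the whole proof, remain valid when $r^\alpha$ is replaced by $\omega(r)$. Every continuous periodic function has a modulus of continuity of this kind. So the case $m=1$ holds for every $u_0\in C^1(\mathbb T)$, with the second condition in (2) replaced by $e^{6KT}\omega(4\sqrt\delta)\le1$.

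**Scope.** The original argument also identifies the limit of $u$ as $\delta\to0$. That is not part of Theorem A, and we neither use nor reprove it.
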